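\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{asmp}{Assumption}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Gw}{G_{\mathrm{walk}}}
\newcommand{\Hsf}{\mathsf H}
\newcommand{\X}{\mathsf X}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}

\title{Optimal Cayley hypergraph expanders of all uniformities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Conlon, Tidor and Zhao constructed translation-invariant $r$-uniform hypergraphs on $\F_2^t$, of degree polynomial in $t$, in which every high-order random walk has a small constant spectral gap. We show that the degree and the gaps can be made optimal simultaneously. For all $r\geq 3$ and $\delta>0$, we construct regular hypergraphs of this kind with degree $O(t)$ in which the $k$-th order walk has gap at least $1/k-\delta$ for every $k$. Moreover, the link of every set of three or more vertices has all its non-trivial eigenvalues in $[-\delta,\delta]$.
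\end{abstract}

\section{Introduction}
\label{sec:intro}

For a regular graph $G$, let $\lambda(G)$ be the largest absolute value of a non-trivial eigenvalue of its normalized adjacency matrix. We call $G$ an \emph{$\epsilon$-expander} if $\lambda(G)\leq 1-\epsilon$. A Cayley graph on $\F_2^t$ needs $t$ generators just to be connected, while the theorem of Alon and Roichman~\cite{AR94} shows that $O_\delta(t)$ generators can give $\lambda(G)\leq\delta$. For graphs on this group, then, one can have essentially the smallest possible degree together with essentially the largest possible spectral gap. Our aim is to prove the same for hypergraphs.

We first fix some terminology. In an $r$-uniform hypergraph $H$, a \emph{$k$-edge} is a set of $k$ vertices contained in some $r$-edge, so the empty set is the only $0$-edge. We call $H$ \emph{fully regular} if, for each $0\leq k\leq r-1$, all $k$-edges lie in the same number of $(k+1)$-edges. For $1\leq k\leq r-1$, the \emph{walk graph} $\Gw^{(k)}(H)$ joins two $k$-edges when their union is a $(k+1)$-edge. Random walks on these graphs were introduced by Kaufman and Mass~\cite{KM17}. For $0\leq k\leq r-2$, the \emph{link} $\Lk(\sigma)$ of a $k$-edge $\sigma$ is the graph whose vertices are the $v$ for which $\sigma\cup\{v\}$ is a $(k+1)$-edge and whose edges are the pairs $uv$ for which $\sigma\cup\{u,v\}$ is a $(k+2)$-edge. If $H$ is fully regular, all of these graphs are regular. Finally, a hypergraph on an abelian group is a \emph{Cayley hypergraph} if it is invariant under translation, and its \emph{degree} is the number of $r$-edges containing a given vertex.

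There are two simple limits on what can be achieved. A Cayley hypergraph on $\F_2^t$ with $\Gw^{(1)}$ connected has degree at least $t/(r-1)$. And in any fully regular hypergraph with $N$ vertices, the $k$-edges through a fixed vertex form a set of density $k/N$ which the walk leaves with probability $1/k$. Testing against this set gives the well-known bound
\begin{equation}
\label{eq:limit}
1-\lambda\big(\Gw^{(k)}(H)\big)\leq\frac{N}{k(N-k)}=\frac1k+o(1).
\end{equation}

Conlon~\cite{C19} for $r=3$ and Conlon, Tidor and Zhao~\cite{CTZ20} for all $r$ turned any sufficiently generic $\epsilon$-expanding Cayley graph on $\F_2^t$ into a Cayley hypergraph whose walk graphs are $c(r)\epsilon$-expanders. Here $c(r)$ is very small and, with $\Theta(t)$ generators, the degree is $\Theta(t^{2^{r-1}-1})$.

Later work has improved either the degree or the gap. Building on Liu, Mohanty and Yang~\cite{LMY20}, Golowich~\cite{G21} gave a weighted product construction whose gaps have order $1/k^2$, and Mao~\cite{M26} used it to obtain weighted Cayley complexes on $\F_2^t$ with $\Theta(t)$ generators. Gaps close to $1/k$ follow when all links are very good expanders~\cite{DK17,KO20}. Such \emph{local spectral expanders} exist with bounded degree~\cite{LSV05,KO18}, but they are much harder to find among Cayley hypergraphs on $\F_2^t$. Golowich~\cite{G23} constructed examples of degree $2^{O(\sqrt t)}$, and Dikstein, Liu and Wigderson~\cite{DLW25} reduced this to $2^{t^{\eta}}$ for any fixed $\eta>0$. For $r=3$, Mao~\cite{M26} recently reached degree $t^{C}$, where $C$ grows as the link eigenvalues shrink.

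We show that both limits above are attained at once, in every uniformity, by unweighted, fully regular hypergraphs. We also control all links except those of vertices and, in characteristic two, of pairs. These exceptions are real, and we do not obtain Cayley local spectral expanders.

\subsection{The construction}
\label{ssec:const}

Fix a prime $p$, a uniformity $r\geq3$ and a small $\theta>0$, and let $W=\F_p^t$. The case of~\cite{CTZ20} is $p=2$. The construction takes as input an $r$-uniform hypergraph $Y$ and, for each vertex $v$ of $Y$, a subspace $W_v\subseteq W$ and a vector $h(v)\in W$. For a $k$-edge $\sigma$ of $Y$, put
\[W_\sigma=\bigcap_{v\in\sigma}W_v,\]
with $W_\emptyset=W$. For an ordered $2$-edge $(u,v)$, put
\[S_{uv}=h(v)-h(u)+W_u+W_v.\]
We make three assumptions.

\begin{asmp}
\label{asmp1}
$Y$ is fully regular, and $\lambda(\Lk(\sigma))\leq\theta$ for every $k$-edge $\sigma$ of $Y$ with $0\leq k\leq r-2$.
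\end{asmp}

\begin{asmp}
\label{asmp2}
The size of $W_\sigma$ depends only on $|\sigma|$. If $|\sigma|\leq r-2$, then each non-zero linear functional on $W_\sigma$ vanishes on $W_{\sigma\cup\{v\}}$ for at most a $\theta$-fraction of the vertices $v$ of $\Lk(\sigma)$.
\end{asmp}

\begin{asmp}
\label{asmp3}
The sets $S_{uv}$ do not contain $0$ and are pairwise disjoint, except that $S_{uv}=S_{vu}$ when $p=2$.
\end{asmp}

Define $\Hsf$ to be the Cayley hypergraph on $W$ whose $r$-edges are the sets
\begin{equation}
\label{eq:H}
\{x+h(v_1)+w_1,\ \ldots,\ x+h(v_r)+w_r\},
\end{equation}
where $x\in W$, $\{v_1,\ldots,v_r\}$ is an $r$-edge of $Y$ and $w_i\in W_{v_i}$ for each $i$. The following proposition says that the assumptions can be met very economically.

\begin{prop}
\label{prop:input}
For all $p$, $r$ and $\theta$, there is a constant $C$ such that, for every sufficiently large $t$, there is an input satisfying Assumptions~\ref{asmp1}--\ref{asmp3} in which $Y$ has at most $Ct$ vertices, each vertex lies in at most $C$ of the $r$-edges, and $|W_v|\leq C$ for all $v$. It can be computed deterministically in time polynomial in $t$.
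\end{prop}

With this input, we obtain our main result.

\begin{thm}
\label{thm:main}
For every prime $p$, $r\geq3$ and $0<\delta<1/r$, there is a constant $C$ such that the following holds for every sufficiently large $t$. There is a fully regular $r$-uniform Cayley hypergraph $\Hsf$ on $\F_p^t$ of degree at most $Ct$ such that
\[\Gw^{(k)}(\Hsf)\text{ is a }\left(\tfrac1k-\delta\right)\text{-expander for every }1\leq k\leq r-1.\]
Each pair of vertices lies in at most $C$ of the $r$-edges, and the $r$-edges containing $0$ can be listed deterministically in time polynomial in $t$.
\end{thm}

The degree is best possible up to the value of $C$ and, by~\eqref{eq:limit}, the gaps are best possible up to $\delta$. Unlike in~\cite{CTZ20}, the underlying Cayley graph is built as part of the proof and cannot be prescribed.

The same hypergraphs have much more structure. In a large complete hypergraph, the non-trivial eigenvalues of the $k$-th order walk are close to $0,\frac1k,\ldots,\frac{k-1}k$, and this pattern persists in $\Hsf$.

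\begin{thm}
\label{thm:links}
The hypergraph $\Hsf$ in Theorem~\ref{thm:main} also has the following properties.
\begin{enumerate}[(a)]
\item For $3\leq k\leq r-1$, every non-trivial normalized eigenvalue of $\Gw^{(k)}(\Hsf)$ is within $\delta$ of one of $0,\frac1k,\ldots,\frac{k-1}k$.
\item For $3\leq k\leq r-2$, the link of every $k$-edge has $\lambda\leq\delta$.
\item If $p$ is odd, then (a) and (b) extend to $k=2$, and the link of a vertex is a disjoint union of graphs with $\lambda\leq\delta$.
\item If $p=2$, then the link of a vertex has $\lambda\leq\frac12+\delta$ and, for $r\geq4$, the link of a $2$-edge is a disjoint union of two graphs with $\lambda\leq\delta$.
\end{enumerate}
\end{thm}

Lastly, the discrepancy estimate of~\cite[Theorem~1.3]{CTZ20} survives at this much lower density. Let $e_\Hsf(V_1,\ldots,V_r)$ count the tuples in $V_1\times\cdots\times V_r$ whose entries form an $r$-edge, and let $e(\Hsf)$ be the number of $r$-edges.

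\begin{thm}
\label{thm:disc}
For the hypergraph $\Hsf$ in Theorem~\ref{thm:main} and any sets $V_1,\ldots,V_r\subseteq\F_p^t$, of densities $\alpha_1,\ldots,\alpha_r$,
\[\left|\frac{e_\Hsf(V_1,\ldots,V_r)}{r!\,e(\Hsf)}-\alpha_1\cdots\alpha_r\right|\leq\delta\,(\alpha_1\cdots\alpha_r)^{1/r}.\]
\end{thm}

\subsection{Proof techniques (the $r=3$ case)}
\label{ssec:examp}

Take $p=2$ and $r=3$. If all the $W_v$ were zero and $Y$ were complete, then~\eqref{eq:H} would be Conlon's hypergraph, with edges $\{x+s_1,x+s_2,x+s_3\}$. There, a $2$-edge determines the centre $x$ up to two choices, and this ambiguity is the only means by which the walk on $2$-edges can move $x$.

The subspaces $W_v$ supply a much stronger mechanism. The pair
\[\{x+h(u)+w_u,\ x+h(v)+w_v\}\]
is unchanged when we add the same element of $W_u\cap W_v$ to $x$, $w_u$ and $w_v$. Each step of the walk therefore shifts $x$ by a random element of a subspace, and Assumption~\ref{asmp2} says that any given character of $W$ is averaged to zero by almost all of these subspaces.

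To exploit this, we remember the vertex of $Y$ that each point came from. This gives a hypergraph $\X$ on $V(Y)\times W$, and a short Fourier calculation shows that all links of $\X$ are excellent expanders. We recover $\Hsf$ by forgetting the labels. The key observation is that this costs almost nothing: a set of three or more points determines its own labels, and identifications among smaller sets can only help the walks to mix.

What remains is to find the subspaces. Assumption~\ref{asmp2} forces many linear relations among them, yet they must span a space of dimension proportional to $|V(Y)|$. We take $Y$ to consist of the triples of a hypergraph of much larger uniformity $n$, with one generator of $W$ for each $n$-edge and a generic code of very high rate at each vertex. The rate is high enough that half of the dimensions survive. Such a code has relative distance only about $1/n$, but this suffices, because a set of $n$-edges that misses a $\theta$-fraction of a link has density about $e^{-\theta n}$ at most.

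Several ingredients come from earlier work. We use Tanner codes~\cite{T81,SS96}, which were placed on high-dimensional expanders in~\cite{FK22,DLZ25}, and the connection between good codes and expansion in semi-direct products~\cite{ALW01}. Golowich~\cite{G23} also obtains the group of a Cayley complex as a quotient by local relations. The hypergraph $Y$ is a Kaufman--Oppenheim coset complex~\cite{KO18}, made regular by the symmetrization of Friedgut and Iluz~\cite{FI20}.

\section{Proof of main theorem}
\label{sec:proof}

In this section, we suppose that Assumptions~\ref{asmp1}--\ref{asmp3} hold. All norms and inner products are taken with respect to uniform probability measures.

\subsection{Degree properties}
\label{ssec:degree}

Let $\X$ be the $r$-uniform hypergraph on $V(Y)\times W$ whose $r$-edges are the sets $\{(v_i,x+w_i):1\leq i\leq r\}$, with $x$, $v_i$ and $w_i$ as in~\eqref{eq:H}. Thus $\{(v_1,x_1),\ldots,(v_k,x_k)\}$ is a $k$-edge of $\X$ if and only if $\sigma=\{v_1,\ldots,v_k\}$ is a $k$-edge of $Y$ and the cosets $x_i+W_{v_i}$ have a common element. Their intersection is then a coset $x+W_\sigma$, and we say that the $k$-edge has \emph{type} $(\sigma,x+W_\sigma)$.

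\begin{lemma}
\label{lem:Xreg}
$\X$ is fully regular.
\end{lemma}

\begin{proof}
A $k$-edge of type $(\sigma,x+W_\sigma)$ can be extended by $(v,y)$ if and only if $\sigma\cup\{v\}$ is a $(k+1)$-edge of $Y$ and $y\in x+W_\sigma+W_v$. The number of choices for $v$ depends only on $k$ by Assumption~\ref{asmp1}. The number of choices for $y$ is $|W_\sigma||W_v|/|W_{\sigma\cup\{v\}}|$, which depends only on $k$ by Assumption~\ref{asmp2}.
\end{proof}

Define $\Phi\colon V(\X)\to W$ by $\Phi(v,x)=x+h(v)$. The $r$-edges of $\Hsf$ are the images of the $r$-edges of $\X$.

\begin{lemma}
\label{lem:collapse}
The map $\Phi$ is injective on each $r$-edge of $\X$. Every $k$-edge of $\Hsf$ is the image of exactly $m_k$ of the $k$-edges of $\X$, where
\[m_1=|V(Y)|,\qquad m_2=\begin{cases}2&\text{if }p=2,\\1&\text{if }p\text{ is odd},\end{cases}\qquad m_k=1\quad\text{for }k\geq3.\]
Moreover, $\Hsf$ is fully regular.
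\end{lemma}

\begin{proof}
The vertices of $\X$ above $a\in W$ are the pairs $(u,a-h(u))$, which gives the value of $m_1$. The vertices $(u,a-h(u))$ and $(v,b-h(v))$ form a $2$-edge if and only if $uv$ is a $2$-edge of $Y$ and $b-a\in S_{uv}$. By Assumption~\ref{asmp3}, this forces $a\neq b$, so $\Phi$ is injective on edges. The same assumption shows that $b-a$ determines the ordered pair $(u,v)$ when $p$ is odd. When $p=2$, it determines the unordered pair and both orders occur. This gives the value of $m_2$.

Now consider a $k$-edge of $\Hsf$ with $k\geq3$, and let $a,b,c$ be three of its points. In any preimage, the vertex of $Y$ labelling $a$ must be the unique common element of the pair determined by $b-a$ and the pair determined by $c-a$. Hence $m_k=1$.

Suppose that every $k$-edge of $\X$ lies in $d_k$ of the $(k+1)$-edges, where $1\leq k\leq r-1$. Given a $k$-edge $e$ of $\Hsf$, there are $m_kd_k$ ways to choose a preimage of $e$ and extend it to a $(k+1)$-edge of $\X$. Each $(k+1)$-edge of $\Hsf$ containing $e$ arises in exactly $m_{k+1}$ of these ways. So $e$ lies in $m_kd_k/m_{k+1}$ of the $(k+1)$-edges.
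\end{proof}

In particular, for every $k$, the map $\Phi$ sends a uniformly random ordered $k$-edge of $\X$ to a uniformly random ordered $k$-edge of $\Hsf$.

\subsection{Expansion properties}
\label{ssec:expansion}

\begin{lemma}
\label{lem:Xlinks}
For $0\leq k\leq r-2$, the link of every $k$-edge of $\X$ has $\lambda\leq2\theta$.
\end{lemma}

\begin{proof}
After a translation, we may assume that the $k$-edge has type $(\sigma,W_\sigma)$. The vertices of its link are the pairs $(v,y)$ with $v$ a vertex of $\Lk(\sigma)$ and $y\in W_\sigma+W_v$. Two of them, $(v,y)$ and $(v',y')$, are adjacent if and only if $vv'$ is an edge of $\Lk(\sigma)$ and
\[(y,y')=(w+z,w+z')\quad\text{for some }w\in W_\sigma,\ z\in W_v,\ z'\in W_{v'}.\]
For fixed $v,v'$, these pairs $(y,y')$ form the image of a linear map. By the count in Lemma~\ref{lem:Xreg}, the size of this image does not depend on $v,v'$. A uniformly random ordered edge of the link can therefore be generated by choosing a uniformly random ordered edge $(v,v')$ of $\Lk(\sigma)$ and then choosing $w$, $z$ and $z'$ uniformly and independently.

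Let $f$ be a real function of mean zero on the vertices of the link. For $w\in W_\sigma$, set
\[g(v,w)=\E_{z\in W_v}f(v,w+z).\]
Then $g$ has mean zero and $\|g\|\leq\|f\|$. Expand $g(v,w)=\sum_\chi g_\chi(v)\chi(w)$ over the characters $\chi$ of $W_\sigma$. If $A$ is the normalized adjacency operator of $\Lk(\sigma)$, then
\[\E f(v,y)f(v',y')=\E\, g(v,w)g(v',w)=\sum_\chi\langle g_\chi,Ag_\chi\rangle.\]
By Assumption~\ref{asmp1},
\[|\langle g_\chi,Ag_\chi\rangle|\leq|\E g_\chi|^2+\theta\|g_\chi\|^2.\]
If $\chi$ is trivial, then $\E g_\chi=0$. Suppose that $\chi$ is non-trivial. Since $g(v,\cdot)$ is invariant under $W_{\sigma\cup\{v\}}$, we have $g_\chi(v)=0$ unless $\chi$ is trivial on $W_{\sigma\cup\{v\}}$. By Assumption~\ref{asmp2}, $g_\chi$ is therefore supported on a set of density at most $\theta$, and the Cauchy--Schwarz inequality gives $|\E g_\chi|^2\leq\theta\|g_\chi\|^2$. Summing over $\chi$, we get $|\E f(v,y)f(v',y')|\leq2\theta\|f\|^2$.
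\end{proof}

\subsection{Spectral properties}
\label{ssec:spectral}

The passage from links to walks is standard~\cite{DK17,KO20,DDFH18}. We include the short proof of the version we need.

\begin{lemma}
\label{lem:walks}
For $1\leq k\leq r-1$, every non-trivial normalized eigenvalue of $\Gw^{(k)}(\X)$ is within $2k\theta$ of $1-j/k$ for some $1\leq j\leq k$.
\end{lemma}

\begin{proof}
Let $P_k$ be the normalized adjacency operator of $\Gw^{(k)}(\X)$. For a function $f$ on $k$-edges and a $(k-1)$-edge $e$, let $D_kf(e)$ be the average of $f$ over the $k$-edges containing $e$. By regularity, $D_k^*$ averages over the $(k-1)$-subsets of a $k$-edge, so
\begin{equation}
\label{eq:updown}
D_{k+1}D_{k+1}^*=\frac{I+kP_k}{k+1}.
\end{equation}
For a $(k-1)$-edge $e$, let $A_e$ be the normalized adjacency operator of $\Lk(e)$ and let $f_e(x)=f(e\cup\{x\})$. Then
\[\langle f,P_kf\rangle=\E_e\langle f_e,A_ef_e\rangle,\qquad\langle f,D_k^*D_kf\rangle=\E_e(\E f_e)^2,\qquad\|f\|^2=\E_e\|f_e\|^2.\]
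Lemma~\ref{lem:Xlinks} therefore gives $\|P_k-D_k^*D_k\|\leq2\theta$.

Restrict all of these operators to functions of mean zero. Every eigenvalue of $P_k$ is then within $2\theta$ of an eigenvalue of $D_k^*D_k$. Since $D_1=0$ on such functions, the lemma holds for $k=1$. Suppose that it holds for $k$. An eigenvalue of $D_{k+1}^*D_{k+1}$ is either $0$ or an eigenvalue of~\eqref{eq:updown}. In both cases, it is within $2k\theta$ of $1-j/(k+1)$ for some $1\leq j\leq k+1$. The lemma follows for $k+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set
\begin{equation}
\label{eq:theta}
\theta=\frac{\delta}{2r^{3/2}}
\end{equation}
and take the input given by Proposition~\ref{prop:input}, which is proved in the next section. By Lemma~\ref{lem:collapse}, $\Hsf$ is a fully regular $r$-uniform Cayley hypergraph. Each vertex of $\X$ lies in a bounded number of $r$-edges, while $m_1=O(t)$ and $m_2\leq2$. This gives the two degree bounds. The $r$-edges through $0$ can be read off from~\eqref{eq:H}.

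Let $f$ be a function of mean zero on the $k$-edges of $\Hsf$. By the remark following Lemma~\ref{lem:collapse}, the function $f\circ\Phi$ on the $k$-edges of $\X$ has mean zero and the same norm as $f$. By the same remark, applied to $(k+1)$-edges, the quadratic form of $\Gw^{(k)}(\Hsf)$ at $f$ equals that of $\Gw^{(k)}(\X)$ at $f\circ\Phi$. Lemma~\ref{lem:walks} now shows that the non-trivial normalized eigenvalues of $\Gw^{(k)}(\Hsf)$ lie in
\[\left[-2k\theta,\ 1-\tfrac1k+2k\theta\right].\]
Since $2k\theta\leq\delta$, the theorem follows.
\end{proof}

\section{Satisfying the assumptions}
\label{sec:input}

In this section, we prove Proposition~\ref{prop:input}. We begin with a standard mixing estimate (compare~\cite{GLL22}). Call a tuple of finitely supported random variables $(y_1,\ldots,y_m)$ \emph{$\gamma$-independent} if, after conditioning on the values of any set of coordinates, any two other coordinates $y_i,y_j$ satisfy
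\[|\Cov(f(y_i),g(y_j))|\leq\gamma\sqrt{\Var f(y_i)\Var g(y_j)}\]
for all real functions $f$ and $g$. This property is preserved when we condition on some of the coordinates.

\begin{lemma}
\label{lem:mixing}
If $(y_1,\ldots,y_m)$ is $\gamma$-independent and $\Pr(y_i\in A_i)=\alpha_i$ for each $i$, then
\[|\Pr(y_i\in A_i\text{ for all }i)-\alpha_1\cdots\alpha_m|\leq m^{3/2}\gamma\sqrt{\alpha_1\alpha_m}.\]
\end{lemma}

\begin{proof}
Fix $2\leq k\leq m$. Let $f$ be the indicator of $y_k\in A_k$ and let $f_j=\E[f\mid y_1,\ldots,y_j]$ for $0\leq j<k$. Conditionally on $y_1,\ldots,y_{j-1}$, the variable $f_j$ is a function of $y_j$ with $\Var f_j=\Cov(f,f_j)$, so $\Var f_j\leq\gamma^2\Var f$. Taking expectations gives $\E(f_j-f_{j-1})^2\leq\gamma^2\alpha_k$. As these increments are orthogonal, $\E(f_{k-1}-\alpha_k)^2\leq m\gamma^2\alpha_k$.

Let $q_k$ be the probability that $y_i\in A_i$ for all $i\leq k$. By the Cauchy--Schwarz inequality and the bound $q_{k-1}\leq\alpha_1$,
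\[|q_k-\alpha_kq_{k-1}|\leq\gamma\sqrt{m\alpha_1\alpha_k}.\]
Multiply by $\alpha_{k+1}\cdots\alpha_m$ and sum over $k$, noting that $\sqrt{\alpha_k}\,\alpha_{k+1}\cdots\alpha_m\leq\sqrt{\alpha_m}$.
\end{proof}

\subsection{The base hypergraph}
\label{ssec:base}

We will work with $n$-uniform hypergraphs for a large constant $n$. We call their $n$-edges \emph{chambers} and write $\st(\sigma)$ for the set of chambers containing $\sigma$. The only external result we need is Oppenheim's trickling-down theorem, in the following special case.

\begin{thm}[Oppenheim~\cite{O18}]
\label{thm:opp}
Let $Z$ be a fully regular $n$-uniform hypergraph in which the link of every $k$-edge, $0\leq k\leq n-2$, is connected. Suppose that the link of every $(n-2)$-edge has second largest normalized eigenvalue at most $\lambda$, where $0<\lambda<1/(n-1)$. Then every link has second largest normalized eigenvalue at most $\lambda/(1-(n-2)\lambda)$.
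\end{thm}

The next lemma is essentially contained in~\cite{KO18,FI20}. We give a proof because we need a particular combination of properties.

\begin{lemma}
\label{lem:tower}
For $n\geq4$ and $\gamma>0$, there are $n$-partite $n$-uniform hypergraphs $Z_0,Z_1,\ldots$ with the following properties.
\begin{enumerate}[(i)]
\item There are integers $\Delta_1,\ldots,\Delta_n$ with $\Delta_k\geq4\Delta_{k+1}$ such that, for $1\leq k\leq n$, every $k$-edge of every $Z_j$ lies in exactly $\Delta_k$ chambers.
\item A uniformly random chamber of $Z_j$, listed in the order of the parts, is $\gamma$-independent.
\item There is a map $Z_j\to Z_0$, written $\sigma\mapsto\bar\sigma$, which preserves parts, is onto, and restricts to a bijection $\st(\sigma)\to\st(\bar\sigma)$ for each $k$-edge $\sigma$ with $k\geq1$.
\item The number $N_j$ of chambers of $Z_j$ tends to infinity, $N_{j+1}/N_j$ is bounded, and $Z_j$ can be computed in time polynomial in $N_j$.
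\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be a field of large finite order $Q$. Index rows and columns by $\Z/n\Z$, and let
\[U_i=\{I+azE_{i,i+1}:a\in F\}\subseteq\mathrm{GL}_n\big(F[z]/(z^{n+j})\big).\]
For $J\subseteq\Z/n\Z$, let $\Gamma_J$ be the group generated by the $U_i$ with $i\in J$. If $J$ is a proper subset, then $\Gamma_J$ consists of all matrices
\[I+\sum_{\{i,i+1,\ldots,i+l-1\}\subseteq J}a_{i,l}\,z^lE_{i,i+l},\qquad a_{i,l}\in F,\quad 1\leq l<n.\]
Indeed, this is the usual fact that a unitriangular group is generated by its superdiagonal, with $z$ recording the distance from the diagonal. It follows that $\Gamma_J\cap\Gamma_{J'}=\Gamma_{J\cap J'}$ and that reduction modulo $z^n$ is injective on $\Gamma_J$ for proper $J$.

To symmetrize, let $G_J=\prod_\rho\Gamma_{\rho(J)}$, where $\rho$ runs over all permutations of $\Z/n\Z$, and let $G=G_{\Z/n\Z}$. Then $G_J\cap G_{J'}=G_{J\cap J'}$, the group $G_J$ is generated by the $G_{\{i\}}$ with $i\in J$, and $|G_J|$ depends only on $|J|$.

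The $i$-th part of $Z_j$ is the set of left cosets of $G_{\{i\}^c}$ in $G$. Each $g\in G$ gives a chamber, consisting of the $n$ cosets that contain $g$. The chambers that agree with $g$ in a set $T$ of parts are then the elements of $gG_{T^c}$. This proves (i), provided $Q\geq4$, and shows that $Z_j$ is fully regular. Reduction modulo $z^n$ gives (iii).

For (iv), passing from $j$ to $j+1$ multiplies $|G|$ by at most $Q^{n^2\cdot n!}$. The matrix $\prod_{i=1}^n(I+zE_{i,i+1})\in\mathrm{GL}_n(F[z])$ has non-constant trace $n+z^n$ and hence infinite order, so $|G|\to\infty$. The group $G$ can be enumerated from its generators.

It remains to prove (ii). Multiplying a chamber on the right by an element of $G_{\{i\}}$ changes only its $i$-th vertex. Since these subgroups generate each $G_J$, all links are connected. The link of an $(n-2)$-edge that misses parts $i$ and $i'$ is a bipartite graph. It is the bipartite tensor product, over all $\rho$, of the incidence graphs between the cosets of $U_{\rho(i)}$ and $U_{\rho(i')}$ in $\Gamma_{\{\rho(i),\rho(i')\}}$. If the two subgroups commute, this factor is complete bipartite. Otherwise they generate a Heisenberg group, and the factor is the incidence graph of points and non-vertical lines in $F^2$. The two-step walk on points then has non-trivial eigenvalues $0$ and $1/Q$. So the link has second largest eigenvalue at most $Q^{-1/2}$. By Theorem~\ref{thm:opp}, every link has second largest eigenvalue at most $2Q^{-1/2}$ once $Q$ is large.

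Consider a link with $m$ parts. Let $f$ and $g$ be functions of mean zero and norm one on two of these parts, say $i$ and $i'$. The function that equals $f$ and $\pm g$ on these parts and zero elsewhere has mean zero and Rayleigh quotient $\pm\E f(y_i)g(y_{i'})/(m-1)$. Hence $|\E f(y_i)g(y_{i'})|\leq2nQ^{-1/2}$, which is at most $\gamma$ for large $Q$.
\end{proof}

We now fix the parameters. Let $s=r-2\geq1$, and choose $n>r$ so large that
\begin{equation}
\label{eq:n}
\mu:=\frac1{n-r}\leq\min\left\{\theta,\frac1{2s}\right\}\qquad\text{and}\qquad\frac{\log(4n^s)}{n-s}\leq\frac\theta2.
\end{equation}
Put
\[\eta=\frac1{2\binom ns},\qquad\gamma=\frac{\eta}{2n^{3/2}},\]
and take the hypergraphs $Z_j$ from Lemma~\ref{lem:tower}. Given a large $t$, let $Z=Z_j$ for the least $j$ with $N_j\geq2t$, and write $N=N_j$. Then $N=O(t)$ by (iv). Let $Y$ be the $r$-uniform hypergraph formed by the $r$-edges of $Z$. It has $O(t)$ vertices and bounded degree.

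\begin{lemma}
\label{lem:Y}
$Y$ is fully regular and all of its links have $\lambda\leq\mu$. In particular, Assumption~\ref{asmp1} holds.
\end{lemma}

\begin{proof}
Regularity follows from (i). The link of a $k$-edge, $k\leq r-2$, has $m=n-k$ parts of equal size, and each vertex has equally many neighbours in each of the other parts. Functions of mean zero that are constant on each part have eigenvalue $-1/(m-1)$. On functions with mean zero on each part, the normalized adjacency operator has norm at most $\gamma$ by (ii). Both $1/(m-1)$ and $\gamma$ are at most $\mu$.
\end{proof}

\subsection{The subspaces}
\label{ssec:subspaces}

We first work in the fixed hypergraph $Z_0$. Let $a=\lfloor\eta\Delta_s\rfloor$ and let $q$ be a large power of $p$. For each $s$-edge $\pi$, we choose a matrix $M_\pi$ over $\F_q$ with $a$ columns and with rows indexed by $\st(\pi)$. We view its columns as vectors indexed by all the chambers, extending them by zero, and let $R_\pi$ be their span.

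\begin{lemma}
\label{lem:generic}
If $q$ is large enough, the matrices $M_\pi$ can be chosen so that:
\begin{enumerate}[(a)]
\item any $a$ rows of any $M_\pi$ are linearly independent;
\item the sum $\sum_\pi R_\pi$ is direct;
\item if $\sigma$ and $\sigma'$ are non-empty edges of any sizes, $\rho_\pi\in R_\pi$ for all $\pi$, and $\sum_\pi\rho_\pi$ is supported on $\st(\sigma)\cup\st(\sigma')$, then $\rho_\pi=0$ unless $\pi\supseteq\sigma$ or $\pi\supseteq\sigma'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Treat the entries of the $M_\pi$ as independent indeterminates. We show that each requirement is implied by the non-vanishing of some non-zero polynomials over $\F_p$. There are finitely many of these, so they are all non-zero at some point over $\F_q$ when $q$ is large. For (a), take the $a\times a$ minors.

For (c), let $A=\st(\sigma)\cup\st(\sigma')$ and let $\mathcal S$ be the set of $s$-edges containing neither $\sigma$ nor $\sigma'$. The spaces $R_\pi$ with $\pi\notin\mathcal S$ are supported on $A$. It is therefore enough that the columns of the $M_\pi$ with $\pi\in\mathcal S$ remain linearly independent after the rows in $A$ are deleted.

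If $\pi\in\mathcal S$, then every chamber of $\st(\pi)\cap\st(\sigma)$ contains a fixed vertex outside $\pi$, so there are at most $\Delta_{s+1}\leq\Delta_s/4$ such chambers. The same holds for $\sigma'$, so $|\st(\pi)\setminus A|\geq\Delta_s/2$. Each chamber contains $\binom ns$ of the $s$-edges. Hence, for every $\mathcal S'\subseteq\mathcal S$,
\[\Big|\bigcup_{\pi\in\mathcal S'}\st(\pi)\setminus A\Big|\geq\frac{|\mathcal S'|\Delta_s}{2\binom ns}\geq a|\mathcal S'|.\]
By Hall's theorem, the columns can be matched to distinct rows outside $A$ so that every matched entry is an indeterminate. The corresponding minor is a non-zero polynomial. The same argument, with $A$ empty and $\mathcal S$ the set of all $s$-edges, gives (b).
\end{proof}

Let $K_0$ be the quotient of $\F_q^{\text{chambers of }Z_0}$ by $\sum_\pi R_\pi$. For a non-empty edge $\sigma$ of $Z_0$, let $V^0_\sigma\subseteq K_0$ be the image of the vectors supported on $\st(\sigma)$.

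\begin{lemma}
\label{lem:local}
The dimension of $V^0_\sigma$ depends only on $|\sigma|$, and $V_\sigma^0=\bigcap_{v\in\sigma}V_v^0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:generic}(b) and (c),
\begin{equation}
\label{eq:local}
V^0_\sigma\cong\F_q^{\st(\sigma)}\Big/\bigoplus_{\pi\supseteq\sigma}R_\pi.
\end{equation}
The number of $s$-edges containing $\sigma$ depends only on $|\sigma|$, which gives the first claim.

For the second, it suffices by induction to show that $V^0_\sigma\cap V^0_v\subseteq V^0_{\sigma\cup\{v\}}$ whenever $\sigma\cup\{v\}$ is an edge. Suppose that $x$ is supported on $\st(\sigma)$, that $y$ is supported on $\st(v)$, and that they have the same image in $K_0$. By Lemma~\ref{lem:generic}(c), we have $x-y=\rho+\rho'$ with $\rho\in\sum_{\pi\supseteq\sigma}R_\pi$ and $\rho'\in\sum_{\pi\ni v}R_\pi$. Then $x-\rho=y+\rho'$ has the same image as $x$ and is supported on $\st(\sigma)\cap\st(v)=\st(\sigma\cup\{v\})$.
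\end{proof}

We now lift to $Z$. For an $s$-edge $\pi$ of $Z$, define $M_\pi$ and $R_\pi$ by copying $M_{\bar\pi}$ and $R_{\bar\pi}$ along the bijection $\st(\pi)\to\st(\bar\pi)$. Let $K$ be the quotient of $\F_q^{\text{chambers of }Z}$ by $\sum_\pi R_\pi$. Let $V_\sigma\subseteq K$ be the image of the vectors supported on $\st(\sigma)$, so that $V_\emptyset=K$. Since $Z$ has $N\binom ns/\Delta_s$ of the $s$-edges,
\begin{equation}
\label{eq:rate}
\dim_{\F_q}K\geq N-a\cdot\frac{N\binom ns}{\Delta_s}\geq\frac N2\geq t.
\end{equation}

The map on chambers induces a linear surjection $\phi\colon K\to K_0$. For non-empty $\sigma$, it restricts to an isomorphism $V_\sigma\to V^0_{\bar\sigma}$. Surjectivity is clear from (iii). For injectivity, note that every $s$-edge containing $\bar\sigma$ is the image of an $s$-edge containing $\sigma$, so all the relations in~\eqref{eq:local} already hold in $K$.

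\begin{lemma}
\label{lem:distance}
Let $\sigma$ be a $k$-edge of $Z$ with $0\leq k\leq s$, and let $\ell$ be an $\F_q$-linear functional on $K$ that does not vanish on $V_\sigma$. Then $\ell$ vanishes on $V_{\sigma\cup\{v\}}$ for at most a $\theta$-fraction of the vertices $v$ of $\Lk(\sigma)$.
\end{lemma}

\begin{proof}
Let $B$ be the set of these vertices. Let $\beta_k$ be the largest possible density of $B$, over all $k$-edges $\sigma$ and all such $\ell$.

Suppose first that $k=s$. Evaluating $\ell$ on the basis vectors indexed by $\st(\sigma)$ gives a non-zero vector orthogonal to the columns of $M_\sigma$. By Lemma~\ref{lem:generic}(a), this vector has at least $a+1>\eta\Delta_s$ non-zero entries. Its entry at any chamber that meets $B$ is zero. So a random chamber containing $\sigma$ avoids $B$ with probability greater than $\eta$.

On the other hand, let $b_i$ be the density of $B$ in the $i$-th of the $n-s$ parts of $\Lk(\sigma)$, and let $b$ be the average of the $b_i$, which is the density of $B$. By Lemma~\ref{lem:mixing}, the same probability is at most
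\[\prod_i(1-b_i)+n^{3/2}\gamma\leq e^{-(n-s)b}+\frac\eta2.\]
Therefore $b\leq\log(2/\eta)/(n-s)$, and~\eqref{eq:n} gives $\beta_s\leq\theta/2$.

Now let $k<s$. Let $A$ be the complement of $B$ in $\Lk(\sigma)$ and let $\alpha$ be its density. The spaces $V_{\sigma\cup\{v\}}$ span $V_\sigma$, so $\alpha>0$. If $v\in A$, then $\ell$ does not vanish on $V_{\sigma\cup\{v,v'\}}$ for at least a $(1-\beta_{k+1})$-fraction of the neighbours $v'$ of $v$. All of these neighbours lie in $A$. Applying Lemma~\ref{lem:Y} to the indicator of $A$, we find that
\[(1-\beta_{k+1})\alpha\leq\alpha^2+\mu\alpha(1-\alpha),\]
that is, $1-\alpha\leq\beta_{k+1}/(1-\mu)$. Hence $\beta_k\leq\beta_s(1-\mu)^{-s}\leq2\beta_s\leq\theta$.
\end{proof}

\subsection{Completing the input}
\label{ssec:complete}

\begin{proof}[Proof of Proposition~\ref{prop:input}]
Assumption~\ref{asmp1} was checked in Lemma~\ref{lem:Y}. The space $K_0$ does not depend on $t$. So, by~\eqref{eq:rate}, for large $t$ we can factor $\phi$ into $\F_p$-linear surjections
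\[K\xrightarrow{\ \psi\ }W\xrightarrow{\ \phi'\ }K_0\qquad\text{with }\dim_{\F_p}W=t.\]
Set $W_v=\psi(V_v)$. Then $\phi'$ maps $W_v$ isomorphically onto $V^0_{\bar v}$, so $|W_v|$ is bounded.

We claim that $W_\sigma=\psi(V_\sigma)$ for every edge $\sigma$. This is clear for $\sigma=\emptyset$, and the inclusion $\psi(V_\sigma)\subseteq W_\sigma$ always holds. Conversely, let $\sigma$ be non-empty and let $w\in W_\sigma$. By Lemma~\ref{lem:local}, $\phi'(w)\in V^0_{\bar\sigma}$, so $\phi'(w)=\phi(x)$ for some $x\in V_\sigma$. For $v\in\sigma$, the vector $w-\psi(x)$ lies in $W_v$ and in the kernel of $\phi'$, so it is zero. This proves the claim. In particular, $|W_\sigma|=|V^0_{\bar\sigma}|$ for non-empty $\sigma$, so $|W_\sigma|$ depends only on $|\sigma|$.

A linear functional on $W_\sigma$ extends to $W$ and then pulls back to an $\F_p$-linear functional on $K$. The latter has the form $\Tr_{\F_q/\F_p}\circ\,\ell$ with $\ell$ linear over $\F_q$, and it vanishes on an $\F_q$-subspace if and only if $\ell$ does. Assumption~\ref{asmp2} now follows from Lemma~\ref{lem:distance}.

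Assumption~\ref{asmp3} consists of the $O(t^2)$ conditions
\begin{gather*}
h(v)-h(u)\notin W_u+W_v,\\
h(v)-h(u)-h(v')+h(u')\notin W_u+W_v+W_{u'}+W_{v'}.
\end{gather*}
Here $(u,v)$ and $(u',v')$ range over distinct ordered $2$-edges, with $(u',v')\neq(v,u)$ if $p=2$. In each condition, the left side is a non-zero $\F_p$-linear form in the values of $h$ and the right side has bounded size. Choose the values of $h$ one at a time, enforcing each condition at the last variable that has a non-zero coefficient in it. At each step only $O(t^2)$ vectors are forbidden, so there is a valid choice when $t$ is large.

Finally, $Z_0$ and its matrices $M_\pi$ do not depend on $t$. Everything else is the enumeration of $Z$, linear algebra in dimension $O(t)$ and the greedy choice of $h$, all of which take polynomial time.
\end{proof}

\section{Links and the remaining eigenvalues}
\label{sec:links}

From here on, $\Hsf$ is the hypergraph from the proof of Theorem~\ref{thm:main}, with $\theta$ given by~\eqref{eq:theta}.

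\begin{proof}[Proof of Theorem~\ref{thm:links}]
If $m_k=m_{k+1}=1$, then $\Phi$ is an isomorphism from $\Gw^{(k)}(\X)$ to $\Gw^{(k)}(\Hsf)$. By Lemmas~\ref{lem:collapse} and~\ref{lem:walks}, this proves (a) and its extension in (c).

If $m_{k+1}=m_{k+2}=1$, then the $(k+1)$-edges and $(k+2)$-edges of $\Hsf$ containing a $k$-edge $e$ correspond bijectively to those of $\X$ containing one of the $m_k$ preimages of $e$. So $\Lk(e)$ is the disjoint union of the links of these preimages, each of which has $\lambda\leq2\theta$ by Lemma~\ref{lem:Xlinks}. This proves all the remaining statements, except for the one about vertex links when $p=2$.

In that case, it suffices to consider the link of $0$. Its vertex set is the disjoint union of the sets $S_{uv}$ over the unordered $2$-edges $uv$ of $Y$, and these sets have equal size. For each $u\in V(Y)$, the link of $(u,h(u))$ in $\X$ maps isomorphically onto a subgraph $L_u$ with vertex set $\bigcup_vS_{uv}$. Since $m_3=1$, the graphs $L_u$ partition the edges of $\Lk(0)$ into classes of equal size.

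Let $f$ have mean zero on $\Lk(0)$, and let $g(uv)$ be the average of $f$ on $S_{uv}$. Then $g$ has mean zero and $\|g\|\leq\|f\|$. The average of $f$ on $L_u$ is $D_2g(u)$, where $D_2$ is the averaging operator of Lemma~\ref{lem:walks}, now taken in $Y$. By~\eqref{eq:updown} and Assumption~\ref{asmp1}, we have $\|D_2g\|^2\leq\frac{1+\theta}2\|g\|^2$. Let $A$ be the normalized adjacency operator of $\Lk(0)$. Applying Lemma~\ref{lem:Xlinks} to each $L_u$ and averaging over $u$, we obtain
\[|\langle f,Af\rangle|\leq\|D_2g\|^2+2\theta\|f\|^2\leq\left(\frac12+\frac{5\theta}2\right)\|f\|^2\leq\left(\frac12+\delta\right)\|f\|^2.\qedhere\]
\end{proof}

\section{A discrepancy result}
\label{sec:discrepancy}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
Let $(y_1,\ldots,y_r)$ be a uniformly random ordered $r$-edge of $\X$. Since $\X$ is fully regular, after conditioning on some of the coordinates, any two others form a uniformly random ordered edge of the corresponding link. So this tuple is $2\theta$-independent by Lemma~\ref{lem:Xlinks}.

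Its image under $\Phi$ is a uniformly random ordered $r$-edge of $\Hsf$, and $\Pr(\Phi(y_i)\in V_i)=\alpha_i$. By Lemma~\ref{lem:mixing}, the quantity to be bounded is at most $2r^{3/2}\theta\sqrt{\alpha_1\alpha_r}=\delta\sqrt{\alpha_1\alpha_r}$. We may order the sets so that $\alpha_1$ and $\alpha_r$ are the two smallest densities, and then $\sqrt{\alpha_1\alpha_r}\leq(\alpha_1\cdots\alpha_r)^{1/r}$.
\end{proof}

\section{Concluding remarks}

Two problems remain. The first is to remove the exceptions in Theorem~\ref{thm:links}, that is, to find Cayley hypergraphs on $\F_2^t$ of degree $O(t)$ in which every link has $\lambda\leq\delta$. We have not been able to do this, and for $r\geq4$ even polynomial degree is left open in~\cite{DLW25,M26}. For odd $p$ and $r\geq4$, our hypergraphs fail only because their vertex links are disconnected. This is less close than it may seem. By Oppenheim's theorem, connected vertex links would automatically be excellent expanders as long as the higher links stayed so, and hence adding a few edges cannot be enough.

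The second concerns other groups. Our argument relies on the small subgroups $W_v$, so it says nothing about a cyclic group of large prime order, for example. It would be interesting to know which finite groups $G$ carry Cayley hypergraphs of degree $O(\log|G|)$ in which the links of all $k$-edges with $k\geq3$ have $\lambda\leq\delta$.

\begin{thebibliography}{99}

\bibitem{ALW01} N. Alon, A. Lubotzky and A. Wigderson, Semi-direct product in groups and zig-zag product in graphs: connections and applications, \emph{Proc. FOCS}, 2001.

\bibitem{AR94} N. Alon and Y. Roichman, Random Cayley graphs and expanders, \emph{Random Structures Algorithms} 5 (1994), 271--284.

\bibitem{C19} D. Conlon, Hypergraph expanders from Cayley graphs, \emph{Israel J. Math.} 233 (2019), 49--65.

\bibitem{CTZ20} D. Conlon, J. Tidor and Y. Zhao, Hypergraph expanders of all uniformities from Cayley graphs, \emph{Proc. Lond. Math. Soc.} 121 (2020), 1311--1336.

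\bibitem{DDFH18} Y. Dikstein, I. Dinur, Y. Filmus and P. Harsha, Boolean function analysis on high-dimensional expanders, \emph{Proc. RANDOM}, 2018.

\bibitem{DLW25} Y. Dikstein, S. Liu and A. Wigderson, Sparser abelian high dimensional expanders, arXiv:2411.08839.

\bibitem{DK17} I. Dinur and T. Kaufman, High dimensional expanders imply agreement expanders, \emph{Proc. FOCS}, 2017.

\bibitem{DLZ25} I. Dinur, S. Liu and R. Y. Zhang, New codes on high dimensional expanders, arXiv:2308.15563.

\bibitem{FK22} U. A. First and T. Kaufman, On good 2-query locally testable codes from sheaves on high dimensional expanders, arXiv:2208.01778.

\bibitem{FI20} E. Friedgut and Y. Iluz, Hyper-regular graphs and high dimensional expanders, arXiv:2010.03829.

\bibitem{G21} L. Golowich, Improved product-based high-dimensional expanders, \emph{Proc. RANDOM}, 2021.

\bibitem{G23} L. Golowich, From Grassmannian to simplicial high-dimensional expanders, \emph{Proc. FOCS}, 2023.

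\bibitem{GLL22} T. Gur, N. Lifshitz and S. Liu, Hypercontractivity on high dimensional expanders, \emph{Proc. STOC}, 2022.

\bibitem{KM17} T. Kaufman and D. Mass, High dimensional random walks and colorful expansion, \emph{Proc. ITCS}, 2017.

\bibitem{KO18} T. Kaufman and I. Oppenheim, Construction of new local spectral high dimensional expanders, \emph{Proc. STOC}, 2018.

\bibitem{KO20} T. Kaufman and I. Oppenheim, High order random walks: beyond spectral gap, \emph{Combinatorica} 40 (2020), 245--281.

\bibitem{LMY20} S. Liu, S. Mohanty and E. Yang, High-dimensional expanders from expanders, \emph{Proc. ITCS}, 2020.

\bibitem{LSV05} A. Lubotzky, B. Samuels and U. Vishne, Ramanujan complexes of type $\tilde A_d$, \emph{Israel J. Math.} 149 (2005), 267--299.

\bibitem{M26} S. Mao, Abelian Cayley high-dimensional expanders with polylogarithmic degree, arXiv:2609.08937.

\bibitem{O18} I. Oppenheim, Local spectral expansion approach to high dimensional expanders, Part I: Descent of spectral gaps, \emph{Discrete Comput. Geom.} 59 (2018), 293--330.

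\bibitem{SS96} M. Sipser and D. A. Spielman, Expander codes, \emph{IEEE Trans. Inform. Theory} 42 (1996), 1710--1722.

\bibitem{T81} R. M. Tanner, A recursive approach to low complexity codes, \emph{IEEE Trans. Inform. Theory} 27 (1981), 533--547.

\end{thebibliography}

\end{document}
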